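\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The local limit theorem for stationary\\ martingale difference sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_n)$ be a stationary ergodic martingale difference sequence in $\R^d$ with finite, non-degenerate covariance. We prove that its partial sums satisfy the local limit theorem in $L^1$ if and only if an aperiodicity condition holds. No assumption is made on mixing, higher moments or conditional variances, and a measurable coboundary may be added. In dimension one we also extend Barron's entropic central limit theorem to these sequences. Under a lower bound on the conditional size of the increments, we prove the uniform local limit theorem along a set of times of density one. An example shows that the exceptional times cannot be removed.
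\end{abstract}

\section{Introduction}

Let $T$ be an ergodic automorphism of a Lebesgue probability space $(\Omega,\A,\mu)$ and let $f$ be a centered function with variance $\sigma^2\in(0,\infty)$. We study the fine structure of the distribution of
$$S_n=X_1+\dots+X_n,\qquad X_j=f\circ T^j .$$
Write $\gamma_t$ for the centered normal density with variance $t\sigma^2$. For independent summands the central limit theorem has the following classical refinements (see \cite{IL}, \cite{Stone}, \cite{Barron}).

\medskip\noindent
{\bf Theorem A (Gnedenko, 1948; Stone, 1965)} {\em Let the $X_j$ be independent. If $X_1$ takes its values in $b+\Z$ and the step $1$ is maximal, then
$$\sqrt n\sup_{x\in nb+\Z}|\mu(S_n=x)-\gamma_n(x)|\to0 .$$
If $X_1$ is non-lattice, then $\sqrt n\,\sup_x|\mu(S_n\in x+I)-|I|\gamma_n(x)|\to0$ for every bounded interval $I$.}

\medskip\noindent
{\bf Theorem B (Prokhorov, 1952; Barron, 1986)} {\em Let the $X_j$ be independent. If some $S_l$ has a density, then the densities $f_n$ of $S_n/\sqrt n$ converge to $\gamma_1$ in $L^1$. If moreover $\int f_l\log^+f_l<\infty$, then $\int f_n\log(f_n/\gamma_1)\to0$.}

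\medskip
For dependent variables, such results are usually derived from the spectral theory of a transfer operator or from a Markov structure; see for instance Aaronson and Denker \cite{AD}, Gou\"ezel \cite{Gouezel}, and Dolgopyat and Sarig \cite{DS}. Johnson \cite{Johnson} treated entropy under mixing conditions. Kosloff and Voln\'y \cite{KV} constructed, in every aperiodic ergodic system, a particular function satisfying the lattice local limit theorem.

The central limit theorem itself needs none of this structure. By the theorem of Billingsley \cite{Bil} and Ibragimov \cite{Ibr} it holds for all stationary ergodic martingale differences in $L^2$, and Gordin's method \cite{Gordin} reduces many other processes to this case. It is natural to ask what remains of Theorems A and B in the same generality.

El Machkouri and Voln\'y \cite{EV} showed that the uniform local limit theorem can fail badly. They constructed bounded stationary martingale differences, even strongly mixing ones, for which $\mu(S_n=0)$ tends to zero arbitrarily slowly. The other results known to us for general martingales are bounds on small ball probabilities. For bounded increments with conditional variances bounded below, de la Rue \cite{Rue} proved that $\sup_x\mu(|S_n-x|\le1)\le Cn^{-\lambda}$ for some $\lambda>0$. Gurel-Gurevich, Peres and Zeitouni \cite{GPZ} showed by non-stationary examples that $\lambda$ can be arbitrarily small, and Armstrong and Zeitouni \cite{AZ} identified the best exponent. For deterministic conditional variances the exponent is $1/2$ (\cite{AZ}, and Lee, Peres and Smart \cite{LPS}).

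We show that there is nevertheless a local limit theorem under the hypotheses of Billingsley and Ibragimov, in every dimension, provided the error is measured in $L^1$. After convolution with any fixed density, the law of $S_n$ is close in $L^1$ to the Gaussian density multiplied by a trigonometric polynomial (Theorem \ref{t1}). So the only obstruction is arithmetic, and we obtain necessary and sufficient conditions in the lattice, non-lattice and conditionally absolutely continuous cases.

The remaining results are one-dimensional. Theorem \ref{t2} extends Barron's theorem to martingale differences. Theorem \ref{t3} gives Theorem A for almost all $n$, under a non-degeneracy condition which contains that of de la Rue. Theorem \ref{t4} shows that ``almost all'' cannot be improved to ``all''.

The proofs do not estimate characteristic functions. A smoothed version of the conditional law of $S_n$ solves a heat equation with a source, and the ergodic theorem makes this source the second derivative of a function which is small in $L^1$. The weak type $(1,1)$ inequality for parabolic singular integrals then gives a local limit theorem on average over time. This step is inspired by the use of $L^p$ estimates for diffusions by Stroock and Varadhan \cite{SV}. For diffusions with continuous coefficients the conclusion can fail at a prescribed time (Fabes and Kenig \cite{FK}). Here stationarity allows us to pass from one good time to all comparable later times. What happens at bounded scales is then described by an invariant probability on the tail $\sigma$-algebra of a skew product.

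\section{Main results}

Let $\F_n=T^{-n}\F_0$, $n\in\Z$, be an increasing sequence of sub-$\sigma$-algebras of $\A$, and let $\F_\infty$ be the $\sigma$-algebra which they generate. From now on $f:\Omega\to\R^d$ is $\F_0$-measurable and square integrable, its covariance matrix $\Gamma$ is invertible, and
$$E(f\,|\,\F_{-1})=0 .$$
We denote by $\gamma_t$ the density of $N(0,t\Gamma)$ and by $P_n^\omega$ the conditional law of $S_n$ given $\F_0$. If $d=1$ we write $\Gamma=\sigma^2$.

Let $g:\Omega\to\R^d$ be any $\F_\infty$-measurable function and put
$$W_n=S_n+g\circ T^n-g .$$
The martingale itself is the case $g=0$. Let $\mu_n$ be the law of $W_n$ and $\varphi_n(t)=Ee^{i\la t,W_n\ra}$. The characteristic function of a density $k$ is denoted by $\hat k$.

\begin{thm}\label{t1}
Let $k$ be a probability density on $\R^d$.
\begin{itemize}
\item[(i)] For every $\eps>0$ there are real trigonometric polynomials $A_n$, with frequencies in a finite subset of $\R^d$ independent of $n$ and with uniformly bounded coefficients, such that
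$$\limsup_{n\to\infty}\|\mu_n*k-A_n\gamma_n\|_1\le\eps .$$
\item[(ii)] We have $\|\mu_n*k-\gamma_n\|_1\to0$ if and only if $\hat k(t)\varphi_n(t)\to0$ for every $t\ne0$.
\end{itemize}
\end{thm}

\begin{cor}\label{c1}
\begin{itemize}
\item[(i)] Suppose that $W_n$ takes its values in a translate $\Lambda_n$ of $\Z^d$. Then
$$\sum_{x\in\Lambda_n}|\mu(W_n=x)-\gamma_n(x)|\to0$$
if and only if $\varphi_n(t)\to0$ for every $t\notin2\pi\Z^d$.
\item[(ii)] We have $\int|\mu(W_n\in x+B)-|B|\gamma_n(x)|\,dx\to0$ for all bounded Borel sets $B$ if and only if
\begin{equation}\label{aper}
\varphi_n(t)\to0\quad\textrm{for every }t\neq0 .
\end{equation}
\item[(iii)] Suppose that $g=0$ and that, for some $l$, the law $P_l^\omega$ is almost surely absolutely continuous. Then $S_n/\sqrt n$ converges to $N(0,\Gamma)$ in total variation if and only if (\ref{aper}) holds.
\end{itemize}
\end{cor}

\begin{rem}{\em
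After rescaling by $\sqrt n$, the $L^1$ norm in Theorem \ref{t1}(i) cannot be replaced by an $L^p$ norm with $p>1$. Indeed, by \cite[Theorem 1]{EV} one can have $\mu(S_n=0)\ge1/\log n$ for infinitely many $n$.}
\end{rem}

\begin{rem}{\em
Birkhoff sums of regular functions have the form $W_n$ in many dynamical systems, including toral automorphisms and diagonal flows on homogeneous spaces (see \cite[Section 3]{CL}). If $\F_\infty=\A$ and $\bigcap_n\F_n$ is trivial, our condition follows from the usual one: $\varphi_n(t)\to0$ unless $e^{i\la t,X_1\ra}u\circ T=\lambda u$ for a constant $\lambda$ and a measurable $u$ with $|u|=1$.

To see this, consider the unitary operator $Du=e^{i\la t,X_1\ra}u\circ T$. The spaces $D^nL^2(\F_0)$, $n\in\Z$, increase and have dense union. If $u,u'$ belong to all of them, then $u\overline{u'}$ is $\F_n$-measurable for all $n$, hence constant. So the intersection of these spaces is either spanned by an eigenfunction of modulus one, or trivial. In the second case $D$ is a bilateral shift, and $\varphi_n(t)=\la D^ne^{i\la t,g\ra},e^{i\la t,g\ra}\ra\to0$.}
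\end{rem}

In the remaining statements $d=1$ and $g=0$.

\begin{thm}\label{t2}
Suppose that for some $l$ the law $P_l^\omega$ has almost surely a density $F(\omega,\cdot)$, and that $E\int F\log^+F\,dx<\infty$. Let $f_n$ be the density of $S_n/\sqrt n$, $n\ge l$. Then
$$\int f_n\log(f_n/\gamma_1)\,dx\to0$$
if and only if (\ref{aper}) holds.
\end{thm}

For independent variables this is exactly Barron's theorem. For $l=1$ and the natural filtration, the hypothesis says that the process has a finite differential entropy rate.

We turn to uniform estimates. The maximal step of Theorem A has the following substitute. Given $(X_j)_{j\neq0}$, let $X_0'$ be a conditionally independent copy of $X_0$. Let $H$ be the closed subgroup of $\R$ generated by the support of the law of $X_0'-X_0$. For independent variables, the two cases of Theorem A are $H=\Z$ and $H=\R$.

\begin{thm}\label{t3}
Suppose that for some integer $l\ge1$ and some $\beta>0$,
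\begin{equation}\label{ell}
E(|S_l|\,|\,\F_0)\ge\beta\quad\textrm{a.s.}
\end{equation}
\begin{itemize}
\item[(i)] The numbers $\vartheta_n=\sup_x\mu(|S_n-x|\le1)$ satisfy $\sum_{n\le N}\vartheta_n=O(\sqrt N)$ and $\vartheta_n=O(n^{-1/4})$.
\item[(ii)] If $f$ takes its values in $b+\Z$, there is a bounded, nonnegative, positive definite function $c$ on $\Z\times\R$ such that
\begin{equation}\label{unif}
\frac1N\sum_{n=1}^N\Big(\sqrt n\sup_{x\in nb+\Z}|\mu(S_n=x)-c(n,x)\gamma_n(x)|\Big)^2\to0 .
\end{equation}
If $H=\Z$, then $c\equiv1$.
\item[(iii)] If $H=\R$, then for every bounded interval $I$,
$$\frac1N\sum_{n=1}^N\Big(\sqrt n\,\sup_{x\in\R}|\mu(S_n\in x+I)-|I|\gamma_n(x)|\Big)^2\to0 .$$
\end{itemize}
In particular, in (ii) and (iii) the quantities in parentheses tend to zero along a set of integers of density one.
\end{thm}

\begin{rem}{\em
For bounded $f$ and $l=1$, condition (\ref{ell}) is equivalent to de la Rue's lower bound on the conditional variance. Thus, in contrast with \cite{GPZ}, stationarity forces the dispersion exponent $1/2$ on average, and at least $1/4$ at all times. Condition (\ref{ell}) cannot be dropped: the proof of \cite[Theorem 1]{EV} gives an example with $\min_{n\le N}\mu(S_n=0)\ge1/\log N$ for infinitely many $N$.}
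\end{rem}

\begin{rem}{\em
The factor $c$ does more than record a sublattice. Let $(a_x)_{x\in\Z}$ be i.i.d.\ and non-constant, with values in $[1/4,1/2]$. Consider the walk which jumps from $x$ to each neighbour with probability $a_x/2$ and otherwise stays put. Put $r_x=a_x^{-1}/E(a_0^{-1})$. When the environment is weighted by $r_0$, the increments are stationary ergodic martingale differences.

By reversibility, the laws $p_n$ of the walk in a fixed environment satisfy $p_{2n}(0)=r_0\sum_xp_n(x)^2/r_x$. This is at least $r_0(\sum p_n\gamma_n)^2/\sum r\gamma_n^2$, which is almost surely equivalent to $r_0\gamma_{2n}(0)$. Hence $\liminf\mu(S_{2n}=0)/\gamma_{2n}(0)\ge E(r_0^2)>1$.}
\end{rem}

Our last result shows that exceptional times really occur in Theorem \ref{t3}.

\begin{thm}\label{t4}
There is a stationary ergodic martingale difference sequence with values in $\{-2,\dots,2\}$ and conditional variance $1$, such that
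\begin{itemize}
\item (\ref{ell}) holds, and (\ref{unif}) holds with $c\equiv1$,
\item $\mu(S_n=0)\le1/n$ for infinitely many $n$.
\end{itemize}
\end{thm}

\section{Proofs}

\subsection{Proof of Theorem \ref{t1}}

Let $m$ be the product of $\mu$ and Lebesgue measure on $\Omega\times\R^d$, and let $\|\cdot\|_p$ be the norm of $L^p(m)$. Functions on $\R^d$ are regarded as functions on $\Omega\times\R^d$ which do not depend on $\omega$. The operators
$$UF(\omega,z)=F(T\omega,z-X_1(\omega)),\qquad V_xF(\omega,z)=F(\omega,z+x)$$
commute and are induced by automorphisms of $m$. Convolutions are taken in the variable $z$, so that $\zeta*F=\int\zeta(y)V_{-y}F\,dy$.

Let $\G_0$ be the product of $\F_0$ with the Borel sets, and let $\G_n$, $n\in\Z$, be its image under $U^n$. We adjoin the $m$-null sets to these $\sigma$-algebras. For $n\ge0$, $\G_n$ is the product of $\F_n$ with the Borel sets. Consequently $(\G_n)_{n\in\Z}$ increases. For $n\ge0$ put
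$$L_nF=E_m(U^nF\,|\,\G_0)=U^nE_m(F\,|\,\G_{-n}).$$
The $L_n$ are positive contractions of every $L^p(m)$, they commute with the $V_x$, and
\begin{equation}\label{semi}
L_{i+j}=L_iL_j,\qquad L_nk(\omega,\cdot)=P_n^\omega*k\quad(k\in L^1(\R^d)).
\end{equation}

\medskip\noindent{\em Large bounded scales}

\medskip\noindent
We use the classical weak type $(1,1)$ inequality for the second derivatives of heat potentials (see \cite{Jones}, \cite{FR}, and \cite{ST} for a recent account).

\medskip\noindent
{\bf Theorem C} {\em Let $\Gamma$ be the identity and $1\le a,b\le d$. Let $r_s(x)$ be a measurable function on $[0,n]\times\R^d$, smooth in $x$, which is bounded and integrable together with its $x$-derivatives of order at most two. Put $u_t=\int_0^t\gamma_{t-s}*\partial_a\partial_br_s\,ds$. Then, for every $\lambda>0$,
$$\big|\{(t,x)\in[0,n]\times\R^d:|u_t(x)|>\lambda\}\big|\le\frac{C_d}{\lambda}\int_0^n\!\!\int|r_s(x)|\,dx\,ds .$$}

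\begin{lem}\label{l1}
The quantity $\eta(h)=\limsup_{n\to\infty}\|L_n\gamma_h-\gamma_n\|_1$ tends to zero as $h\to\infty$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{l1}.} After a linear change of variables, $\Gamma$ is the identity $I$. In this proof $C$ depends only on $d$. Fix $\delta\in(0,1)$.

Given an integer $l\geq1$ and $h>0$, let $p_t$ be equal to $L_t\gamma_h$ when $t$ is a multiple of $l$, and affine in $t$ in between. For $il\le t<(i+1)l$ put $Y=S_{(i+1)l}-S_{il}$ and
$$q^{ab}_t(x)=\frac1l\,E\Big(Y_aY_b\int_0^1(1-s)\gamma_h(x-S_{il}-sY)\,ds\,\Big|\,\F_0\Big),\qquad r^{ab}_t=q^{ab}_t-\tfrac12I_{ab}\,p_t .$$
In Taylor's formula for $\gamma_h(x-S_{il}-Y)$, the first order term has conditional expectation zero. Hence
$$\partial_tp_t=\sum_{a,b}\partial_a\partial_bq_t^{ab}=\tfrac12\Delta p_t+\sum_{a,b}\partial_a\partial_br^{ab}_t .$$
For almost every $\omega$, the function $r_t^{ab}$ is the convolution of $\gamma_h$ with a signed measure whose total variation is locally bounded in $t$. It therefore has the regularity required in Theorem C, and a Fourier transform in $x$ gives
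\begin{equation}\label{duh}
p_t-\gamma_{t+h}=\sum_{a,b}\int_0^t\gamma_{t-s}*\partial_a\partial_br^{ab}_s\,ds .
\end{equation}

Let $w_h(y)=\|V_y\gamma_h-\gamma_h\|_1$. This is at most $2$ and tends to zero as $h\to\infty$. In $r_t^{ab}$, replace $\gamma_h(x-S_{il}-sY)$ by $\gamma_h(x-S_{il})$ and $p_t$ by $p_{il}$, and then condition on $\F_{il}$. By stationarity,
$$\|r^{ab}_t\|_1\le E\big((1+|S_l|^2/l)\,w_h(S_l)\big)+E\big|l^{-1}E(S_lS_l^{\top}|\F_0)-I\big| .$$
Since $E(S_lS_l^\top|\F_0)=E(\sum_{j=1}^lX_jX_j^\top|\F_0)$, the last term tends to zero as $l\to\infty$, by the ergodic theorem in $L^1$. Fix $l$ so that it is less than $\delta/2$. For all sufficiently large $h$ we then have
\begin{equation}\label{small}
\|r_t^{ab}\|_1\le\delta,\qquad\|p_t-L_{\lfloor t\rfloor}\gamma_h\|_1\le\max_{j\le l}Ew_h(S_j)\le\delta\qquad(t\ge0).
\end{equation}

Fix such an $h$, let $n$ be large, and put $\lambda=\sqrt\delta\,n^{-d/2}$. For $n/2\le t\le n$ and $R>0$,
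$$(\gamma_{t+h}-p_t)^+\le\gamma_{t+h}\ind_{\{|x|>R\sqrt n\}}+\lambda\ind_{\{|x|\le R\sqrt n\}}+Cn^{-d/2}\ind_{\{|p_t-\gamma_{t+h}|>\lambda\}} .$$
Both $p_t(\omega,\cdot)$ and $\gamma_{t+h}$ are probability densities, so the $m$-integral of the left side is $\frac12\|p_t-\gamma_{t+h}\|_1$. Apply Theorem C to (\ref{duh}) for each $\omega$, and use (\ref{small}). This gives
$$\frac2n\int_{n/2}^n\|p_t-\gamma_{t+h}\|_1\,dt\le C\big(R^{-2}+R^d\sqrt\delta+\sqrt\delta\big).$$
Take $R^{-2}=\delta^{1/(d+2)}$. It follows that there is an integer $j=j(n)\in[n/2-1,n]$ such that $\|L_j\gamma_h-\gamma_j\|_1\le C\delta^{1/(d+2)}+o(1)$. By (\ref{semi}),
$$\|L_n\gamma_h-L_{n-j}\gamma_j\|_1\le C\delta^{1/(d+2)}+o(1).$$

Finally, $L_{n-j}\gamma_j=\gamma_{j-h}*L_{n-j}\gamma_h$ lies within $\delta$ of $\gamma_{j-h}*p_{n-j}$. Since $\|\partial_a\partial_b\gamma_u\|_1\le C/u$ and $j-h\ge n/4$, formula (\ref{duh}) gives
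$$\|\gamma_{j-h}*p_{n-j}-\gamma_n\|_1\le\sum_{a,b}\int_0^{n-j}\|\partial_a\partial_b\gamma_{n-h-s}\|_1\|r_s^{ab}\|_1\,ds\le C\delta .$$
Thus $\eta(h)\le C\delta^{1/(d+2)}$ for all large $h$. $\qquad\Box$

\medskip\noindent{\em The tail $\sigma$-algebra}

\medskip\noindent
Let $\T=\bigcap_n\G_n$. It is preserved by $U$ and by the $V_x$.

\begin{lem}\label{l2}
There is a probability $\nu$ on $\T$, equivalent to $m$ on $\T$ and invariant under $U$ and the $V_x$, with the following property. For $F\in L^1(m)$, define $\Pi F\in L^1(\nu)$ by
\begin{equation}\label{Pi}
\int\Phi F\,dm=\int\Phi\,\Pi F\,d\nu\qquad(\Phi\in L^\infty(\T)).
\end{equation}
Then $\|L_nF\|_1$ decreases to $\|\Pi F\|_{L^1(\nu)}$, and $\|\Pi\gamma_h-1\|_{L^1(\nu)}\le\eta(h)$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{l2}.} Let $\|F\|_*$ be the supremum of $\int\Phi F\,dm$ over all $\T$-measurable $\Phi$ with $|\Phi|\le1$. We first recall an argument from the theory of zero-two laws (cf.\ \cite{Der}). The norm $\|L_nF\|_1=\|E_m(F|\G_{-n})\|_1$ is the same supremum taken over $\G_{-n}$-measurable functions, and it is attained at some $\Phi_n$. Any weak-$*$ cluster point of $(\Phi_n)$ is $\T$-measurable. Hence $\|L_nF\|_1$ decreases to $\|F\|_*$.

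In particular $\|\gamma_h-\gamma_{h'}\|_*\le\eta(h)+\eta(h')$. By Lemma \ref{l1}, the restrictions to $\T$ of the probabilities $\gamma_hm$ converge in variation norm to a probability $\nu\ll m$, and they lie within $\eta(h)$ of it. The measure $\nu$ is invariant because $\|U\gamma_h-\gamma_h\|_1$ and $\|V_x\gamma_h-\gamma_h\|_1$ tend to zero.

Let $B\in\T$ be the set on which the density of $\nu$ with respect to $\gamma_1m$ is positive. Then $\ind_B$ is invariant, $m$-a.e., under $U$ and under each $V_x$. Invariance under the $V_x$ gives $B=B_0\times\R^d$ modulo $m$. Invariance under $U$ and ergodicity give $\mu(B_0)=1$. So $\nu$ is equivalent to $m$ on $\T$, the operator $\Pi$ is well defined, and $\|\Pi F\|_{L^1(\nu)}=\|F\|_*$. $\qquad\Box$

\medskip
By (\ref{Pi}), $\Pi$ is a positive contraction. It commutes with $U$, with the $V_x$, with convolutions and with multiplication by elements of $L^\infty(\T)$. Moreover $\Pi L_n=U^n\Pi$. Its range is dense, since $\Pi(\Phi\gamma_h)\to\Phi$. Hence $(V_x)$ is strongly continuous on $L^1(\nu)$, and therefore on $L^2(\nu)$.

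The next lemma is a conditional local limit theorem with a random prefactor. A statement of this form was proved for certain random walks in random environment by Berger, Cohen and Rosenthal \cite{BCR}.

\begin{lem}\label{l3}
For $F\in L^1(m)$ and $\Phi\in L^\infty(\T)$,
$$\limsup_{n\to\infty}\|L_nF-\gamma_n\,U^n\Phi\|_1\le\|\Pi F-\Phi\|_{L^1(\nu)} .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{l3}.} Since $U^n\Phi$ is $\G_0$-measurable,
$$L_nF-\gamma_nU^n\Phi=L_n(F-\Phi\gamma_h)+(L_n\gamma_h-\gamma_n)\,U^n\Phi .$$
So the upper limit is at most $\|\Pi F-\Phi\,\Pi\gamma_h\|_{L^1(\nu)}+\|\Phi\|_\infty\eta(h)$. Let $h\to\infty$. $\qquad\Box$

\medskip\noindent{\em The almost periodic factor}

\medskip\noindent
Put $[F,G](x)=\int V_xF\cdot G\,dm$. By Fubini's theorem,
\begin{equation}\label{young}
\|[F,G]\|_1\le E\Big(\int|F(\omega,z)|\,dz\int|G(\omega,z)|\,dz\Big).
\end{equation}
Fix $\eps>0$. We write $u_n\approx v_n$ when $\limsup\|u_n-v_n\|_1\le\eps$. Choose $s>0$ with $\|k*\gamma_s-k\|_1\le\eps$, and put
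$$F(\omega,z)=k(z-g(\omega)),\qquad F'(\omega,z)=\gamma_s(z-g(\omega)).$$
A change of variable gives
$$\mu_n*k\approx\mu_n*k*\gamma_s=[U^nF,F'] .$$

As $g$ is $\F_\infty$-measurable, there is $l\ge0$ such that $\|E_m(F'|\G_l)-F'\|_1\le\eps$. The function $G=U^{-l}E_m(F'|\G_l)$ is $\G_0$-measurable, and $G(\omega,\cdot)$ is almost surely a probability density. Choose a bounded $\Phi$ with $\|\Pi F-\Phi\|_{L^1(\nu)}\le\eps$ and put $\Phi_n=U^{n-l}\Phi$. By (\ref{young}) and Lemma \ref{l3},
$$[U^nF,F']\approx[U^{n-l}F,G]=[L_{n-l}F,G]\approx[\gamma_{n-l}\Phi_n,G].$$
The $L^1$ distance from the last function to $\gamma_n[\Phi_n,G]$ is at most
$$\|\Phi\|_\infty\int\|V_z\gamma_{n-l}-\gamma_n\|_1\,G(\omega,z)\,dm(\omega,z),$$
which tends to zero. Now choose a bounded $\Psi$ with $\|\Phi\|_\infty\|\Pi G-\Psi\|_{L^1(\nu)}\le\eps$. By (\ref{Pi}),
$$\gamma_n(x)[\Phi_n,G](x)\approx\gamma_n(x)\la\Phi_n,V_{-x}\Psi\ra_{L^2(\nu)} .$$

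Decompose $\Psi=\Psi_0+\Psi_1+\Psi_2$ with respect to the unitary group $(V_x)$. Here $\Psi_0$ is a finite sum of eigenfunctions, $\|\Phi\|_\infty\|\Psi_1\|_{L^2(\nu)}\le\eps$, and the spectral measure $\varsigma$ of $\Psi_2$ has no atoms. Put $v_x=V_{-x}\Psi_2$. The norm of the operator $\int\la\cdot,v_x\ra v_x\,\gamma_n(x)\,dx$ is at most its Hilbert--Schmidt norm. Therefore
$$\int|\la\Phi_n,v_x\ra|^2\gamma_n(x)\,dx\le\|\Phi\|_\infty^2\Big(\iint e^{-n\la\Gamma(t-t'),t-t'\ra}\varsigma(dt)\varsigma(dt')\Big)^{1/2}\to0 .$$
The functions $A_n(x)=\mathrm{Re}\,\la\Phi_n,V_{-x}\Psi_0\ra$ are trigonometric polynomials of the required kind, and $\limsup\|\mu_n*k-A_n\gamma_n\|_1\le5\eps$. This proves (i).

\medskip\noindent{\em The aperiodicity criterion}

\medskip\noindent
Necessity in (ii) follows by taking Fourier transforms. Conversely, assume that $\hat k(t)\varphi_n(t)\to0$ for $t\neq0$. Then the Fourier transform of $\mu_n*k-\gamma_n$ tends to zero at every point.

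Take $A_n$ as in (i), with $|A_n-1|\le M$. Choose a polynomial $\chi$ such that $|\chi(y)|\le1$ and $y\chi(y)\ge|y|-\eps$ on $[-M,M]$. The trigonometric polynomials $\psi_n=\chi(A_n-1)$ have bounded coefficients and frequencies in a fixed finite set. Hence $\int\psi_n(\mu_n*k-\gamma_n)\to0$, and
$$\|A_n\gamma_n-\gamma_n\|_1\le\eps+\int\psi_n(A_n\gamma_n-\gamma_n)\le\eps+\|A_n\gamma_n-\mu_n*k\|_1+o(1).$$
Thus $\limsup\|\mu_n*k-\gamma_n\|_1\le3\eps$, and Theorem \ref{t1} follows. $\qquad\Box$

\medskip\noindent{\bf Proof of Corollary \ref{c1}.} For (i), take $k=\ind_{[0,1)^d}$. The sum in the statement differs from $\|\mu_n*k-\gamma_n\|_1$ by $o(1)$. The function $\hat k$ vanishes on $2\pi\Z^d\setminus\{0\}$ and nowhere on $[-\pi,\pi]^d$, while $|\varphi_n|$ is $2\pi\Z^d$-periodic. So Theorem \ref{t1}(ii) gives the claim.

For (ii), take $k=\ind_{-B}/|B|$ when $|B|>0$; necessity follows by using small balls.

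For (iii), let $F(\omega,\cdot)$ be the density of $P_l^\omega$. Then $L_{n-l}F(\omega,\cdot)$ is the density of $P_n^\omega$. Hence $\sup_{n\ge l}\|\mu_n*\gamma_s-\mu_n\|_1\le\|\gamma_s*F-F\|_1$, which tends to zero with $s$. Apply Theorem \ref{t1}(ii) with $k=\gamma_s$. $\qquad\Box$

\subsection{Proof of Theorem \ref{t2}}

For $d=1$ and any fixed $l\ge1$, define
$$K(\omega,y)=\frac12\Big(\int|s-y|\,P_l^\omega(ds)-|y|\Big).$$
As $P_l^\omega$ is centered, $K$ equals $\int(s-y)^+P_l^\omega(ds)$ for $y\ge0$ and $\int(y-s)^+P_l^\omega(ds)$ for $y\le0$. Thus $K\ge0$ and $\int K\,dm=l\sigma^2/2$. We also put
$$B_N=\sum_{j=1}^N\|\gamma_j\|_2^2\sim\sigma^{-1}\sqrt{N/\pi}.$$
The next lemma is a discrete Tanaka formula for two conditionally independent copies of the martingale. It plays the role of Krylov's estimate for diffusions \cite{Krylov}.

\begin{lem}\label{l4}
Let $\kappa$ be the Dirac mass at $0$ or the law with density $\gamma_1$. Then
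$$\sum_{j=1}^NE\int L_j(\kappa*K)\;d\big(\kappa*(P_j^\omega+P_{j+l}^\omega)\big)\sim l\sigma^2B_N .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{l4}.} We use the continuous version
$$L_jK(\omega,x)=\frac12\int|s-x|\,(P_{j+l}^\omega-P_j^\omega)(ds).$$
By the symmetry of the kernel $|s-x|$, the $j$-th term of the sum equals $e_{j+l}-e_j$, where
$$e_j=\frac12E\iint|x-y|\,(\kappa*P_j^\omega)(dx)\,(\kappa*P_j^\omega)(dy).$$
By Lemma \ref{l1}, two copies of $S_j/\sqrt j$ which are independent given $\F_0$ converge jointly in law to independent $N(0,\sigma^2)$ variables. They are bounded in $L^2$, so $e_j\sim\sigma\sqrt{j/\pi}$. The sum telescopes and is equivalent to $l\sigma\sqrt{N/\pi}$. $\qquad\Box$

\medskip
Necessity in Theorem \ref{t2} follows from Pinsker's inequality and Corollary \ref{c1}. Assume now (\ref{aper}), so that $f_n\to\gamma_1$ in $L^1$. On $[0,\infty)^2$ consider
$$\psi(a,b)=a\log^+(a/b)=\sup_{s\ge0}\big((1+s)a-e^sb\big)^+ ,$$
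and put $J(M)=\int\psi(F,MK)\,dm$. We first show that $J(M)\to0$ as $M\to\infty$.

Fix $\omega$ and $0<u<1$. The set $\{y\ge0:K(\omega,y)\le u\}$ is a half-line $[y_0,\infty)$, and Markov's inequality gives $P_l^\omega((y_0+\sqrt u,\infty))\le\sqrt u$. The part of $[y_0,y_0+\sqrt u]$ on which $F\le u^{-1/4}$ has $P_l^\omega$-measure at most $u^{1/4}$. The same argument applies for $y\le0$. Hence
$$\int_{\{K\le u\}}F\,dm\le4u^{1/4}+\int_{\{F>u^{-1/4}\}}F\,dm .$$
Integration against $du/u$ gives $\int F\log^+(1/K)\,dm\le16+4\int F\log^+F\,dm$. So $J(1)<\infty$, and $J(M)\to0$ by dominated convergence.

By Lemma \ref{l4} with the Dirac mass, for each large $n$ there is $j\le n-l$ such that $p=L_jF$ and $q=L_jK$ satisfy $\int pq\,dm\le C/\sqrt n$. The function $\psi$ is a supremum of linear forms, so Jensen's inequality gives $\int\psi(p,Mq)\,dm\le J(M)$. Moreover,
$$\psi(p,M^2/\sqrt n)\le\psi(p,Mq)+\sqrt n\,pq/M .$$
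The density of $S_n$ is $x\mapsto E(L_{n-l-j}\,p)(\cdot,x)$. Applying Jensen's inequality again and rescaling, we get
\begin{equation}\label{ui}
\int f_n\log^+(f_n/M^2)\,dx\le J(M)+C/M .
\end{equation}

Take $M^2\ge\|\gamma_1\|_\infty$ and write
$$\log f_n=\log^+(f_n/M^2)+\log M^2-\log^+(M^2/f_n).$$
Since $f_n\to\gamma_1$ in measure, Fatou's lemma and (\ref{ui}) give
$$\limsup_{n\to\infty}\int f_n\log f_n\le\int\gamma_1\log\gamma_1+J(M)+C/M .$$
Finally $\int f_n\log\gamma_1=\int\gamma_1\log\gamma_1$, because the second moments agree. Relative entropy is nonnegative, so letting $M\to\infty$ proves Theorem \ref{t2}. $\qquad\Box$

\subsection{Proof of Theorem \ref{t3}}

The conclusions depend only on the law of $(X_j)$, and the hypotheses pass to the natural filtration. We may therefore assume that $\Omega=\R^\Z$, that $T$ is the shift, and that $\F_0=\sigma(X_j,\,j\le0)$. The constants $C$ below do not depend on $j,n,N,M$ or $x$.

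\medskip\noindent{\em Convergence of the conditional densities in $L^2$}

\medskip\noindent
Put $F=\gamma_1+U^l\gamma_1$, $Q=\gamma_1*K$ and $p_j=L_j\gamma_1$. By (\ref{ell}), $K(\omega,y)\ge(\beta/2-|y|)^+$. Since
$$\gamma_1(z-y)+\gamma_1(z+y)\ge2e^{-y^2/2\sigma^2}\gamma_1(z),$$
we get $\gamma_1\le CQ$. Hence $p_j\le CL_jQ$, and clearly $p_j\le L_jF$. Lemma \ref{l4} gives
\begin{equation}\label{energy}
\sum_{j=1}^N\int L_jF\cdot L_jQ\,dm\sim l\sigma^2B_N,\qquad\sum_{j=1}^N\|p_j\|_2^2\le C\sqrt N .
\end{equation}

For $0\le G\in L^1(m)$ and $M>0$, write
$$G^M=\min(\Pi G,M),\qquad L_j^MG=\min(L_jG,\gamma_jU^jG^M).$$
For $M'\geq M$ we have $0\le\gamma_jU^jG^M-L_j^MG\le|\gamma_jU^jG^{M'}-L_jG|$. Applying Lemma \ref{l3} and letting $M'\to\infty$, we obtain
\begin{equation}\label{onesided}
\|\gamma_jU^jG^M-L_j^MG\|_1\to0\qquad(j\to\infty).
\end{equation}
Note that $\|\gamma_j\|_\infty=\sqrt2\,\|\gamma_j\|_2^2$ and $\gamma_j^2=\|\gamma_j\|_2^2\,\gamma_{j/2}$. Also, by Lemma \ref{l2}, $\int\gamma_{j/2}U^j\Phi\,dm\to\int\Phi\,d\nu$ for $\Phi\in L^\infty(\T)$. So (\ref{onesided}) implies, for nonnegative $G_1,G_2\in L^1(m)$,
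\begin{equation}\label{prod}
\frac1{B_N}\sum_{j=1}^N\int L_j^MG_1\cdot L_j^MG_2\,dm\to\int G_1^MG_2^M\,d\nu .
\end{equation}
Taking $G_1=G_2=\gamma_1$ and using (\ref{energy}), we see that $\rho=\Pi\gamma_1$ belongs to $L^2(\nu)$.

We next show that the limit functions account for the whole of the first sum in (\ref{energy}):
\begin{equation}\label{noloss}
\int\Pi F\cdot\Pi Q\,d\nu\ge l\sigma^2 .
\end{equation}
Let $\zeta_R(y)=\frac12(\int|s-y|\gamma_R(s)\,ds-|y|)$, an even integrable function. The Fourier transforms of $K(\omega,\cdot)$ and $\zeta_R$ are $(1-\hat P_l^\omega(t))/t^2$ and $(1-\hat\gamma_R(t))/t^2$. Hence $\gamma_R*Q-Q=\zeta_R*(L_l\gamma_1-\gamma_1)$. Applying $\Pi$, we get
$$\gamma_R*\Pi Q-\Pi Q=\zeta_R*(U^l\rho-\rho).$$
The right side belongs to $L^2(\nu)$. It is orthogonal to $\Pi F=U^l\rho+\rho$, because convolution with $\zeta_R$ is self-adjoint and commutes with $U$. Therefore, as identities in $[0,\infty]$,
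$$\int\Pi F\cdot\Pi Q\,d\nu=\int\Pi F\cdot(\gamma_R*\Pi Q)\,d\nu=\int(\gamma_R*\Pi F)\cdot\Pi Q\,d\nu .$$
The second equality follows by truncating $\Pi Q$ and using monotone convergence. As $R\to\infty$, the function $\gamma_R*\Pi F=\Pi\gamma_{R+1}+U^l\Pi\gamma_{R+1}$ tends to $2$ in $L^1(\nu)$. Since $\int\Pi Q\,d\nu=l\sigma^2/2$, Fatou's lemma gives (\ref{noloss}).

The function $(p_j-M\gamma_j)^+$ is bounded both by $L_jF-L_j^MF$ and by $CL_jQ$. Thus
$$\big((p_j-M\gamma_j)^+\big)^2\le C\big(L_jF\cdot L_jQ-L_j^MF\cdot L_j^MQ\big).$$
By (\ref{energy}), (\ref{prod}) and (\ref{noloss}),
\begin{equation}\label{ui2}
\lim_{M\to\infty}\limsup_{N\to\infty}N^{-1/2}\sum_{j=1}^N\|(p_j-M\gamma_j)^+\|_2^2=0 .
\end{equation}

From now on, $k$ and $k'$ are nonnegative bounded functions on $\R$ with compact support. They are bounded by $C\gamma_1$, so $\Pi k$ and $\Pi k'$ belong to $L^2(\nu)$. Put $D_j^M=L_jk-\gamma_jU^jk^M$. We claim that
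\begin{equation}\label{L2}
\eps(M):=\limsup_{N\to\infty}N^{-1/2}\sum_{j=1}^N\|D_j^M\|_2^2\to0\qquad(M\to\infty).
\end{equation}
The negative part of $D_j^M$ is at most $M\gamma_j$, so its squared norm is $o(j^{-1/2})$ by (\ref{onesided}). For any $M'>0$, the positive part is at most
$$(Cp_j-M'\gamma_j)^++\min(|D_j^M|,M'\gamma_j).$$
By Lemma \ref{l3}, the squared norm of the second term is at most
$$CM'j^{-1/2}\big(\|\Pi k-k^M\|_{L^1(\nu)}+o(1)\big).$$
Letting first $M$ and then $M'$ tend to infinity, we deduce (\ref{L2}) from (\ref{ui2}).

\medskip\noindent{\em From $L^2$ estimates to uniform estimates}

\medskip\noindent
For $G\in L^2(m)$ we have $[U^iG,k'](x)=\la G,v_{i,x}\ra_{L^2(m)}$, where $v_{i,x}=U^{-i}V_{-x}k'$. For $i\ge0$ this vector is $\G_0$-measurable. Hence, for $0\le j\le n$,
\begin{equation}\label{slide}
E\int k(z+x-S_n)k'(z)\,dz=[U^nk,k'](x)=[U^{n-j}L_jk,k'](x).
\end{equation}
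The first equality, with $k=k'$, also shows that $0\le\la v_{i,x},v_{i',x'}\ra\le C\vartheta_{|i-i'|}$.

Put $\Theta_N=\sum_{0\le i<N}\vartheta_i$. Whatever the points $x_i$, the Gram matrix of $(v_{i,x_i})_{0\le i<2N}$ has row sums, and hence norm, at most $C\Theta_{2N}$. As in the large sieve, this yields the Bessel inequality
\begin{equation}\label{bessel}
\sum_{0\le i<2N}\|[U^iG,k']\|_\infty^2\le C\,\Theta_{2N}\|G\|_2^2 .
\end{equation}

Take $k=k'=\ind_{[-1,1]}$, so that $\vartheta_n\le\|[U^nk,k']\|_\infty$. By (\ref{energy}) there is $j\le N$ with $\|L_jk\|_2^2\le CN^{-1/2}$. Then (\ref{slide}) and the Cauchy--Schwarz inequality give $\vartheta_N\le CN^{-1/4}$. With (\ref{bessel}) we obtain
$$\Theta_{2N}-\Theta_N\le\Big(N\sum_{N\le n<2N}\vartheta_n^2\Big)^{1/2}\le CN^{1/4}\Theta_{2N}^{1/2}.$$
So $\Theta_{2N}^{1/2}-\Theta_N^{1/2}\le CN^{1/4}$. Summation over powers of two gives $\Theta_N\le C\sqrt N$, which proves (i).

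Now let $k,k'$ be general and fix $M$. By (\ref{L2}) there is $j=j(N)\in[N/4,N/2]$ such that $\|D_j^M\|_2^2\le(C\eps(M)+o(1))N^{-1/2}$. By (\ref{slide}), (\ref{bessel}) and (i),
\begin{equation}\label{err}
\sum_{N\le n<2N}\big\|[U^nk,k']-[U^{n-j}\gamma_j\cdot U^nk^M,k']\big\|_\infty^2\le C\eps(M)+o(1).
\end{equation}
In the second bracket we may replace $U^{n-j}\gamma_j$ by $L_{n-j}\gamma_j$, since $U^nk^M$ and $k'$ are $\G_0$-measurable. For fixed $h$,
$$E\sup_z|L_{n-j}\gamma_j(\cdot,z)-\gamma_{n-h}(z)|\le\|\gamma_{j-h}\|_\infty\|L_{n-j}\gamma_h-\gamma_{n-j}\|_1\le(C\eta(h)+o(1))N^{-1/2}.$$
Moreover $\sup_x|\gamma_{n-h}(x+z)-\gamma_n(x)|=O(1/N)$ for $z$ in the support of $k'$. Since $h$ is arbitrary, (\ref{Pi}) shows that the second bracket in (\ref{err}) equals
$$\gamma_n(x)\la V_xU^nk^M,\Pi k'\ra_{L^2(\nu)}+o(N^{-1/2}),$$
uniformly in $x$ and in $N\le n<2N$.

Define
$$c_{k,k'}(n,x)=\la V_xU^n\Pi k,\Pi k'\ra_{L^2(\nu)},\qquad\Delta_n=\sup_x\big|[U^nk,k'](x)-c_{k,k'}(n,x)\gamma_n(x)\big| .$$
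We have shown that
$$\limsup_{N\to\infty}\sum_{N\le n<2N}\Delta_n^2\le C\eps(M)+C\|\Pi k-k^M\|_{L^2(\nu)}^2,$$
and the right side tends to zero as $M\to\infty$. Summing over dyadic blocks, we conclude that
\begin{equation}\label{final}
\frac1N\sum_{n=1}^Nn\Delta_n^2\to0 .
\end{equation}

If $f$ takes its values in $b+\Z$ and $k=k'=\ind_{[0,1)}$, then $[U^nk,k](x)=\mu(S_n=x)$ for $x\in nb+\Z$. This proves (\ref{unif}) with $c=c_{k,k}$. This function is a diagonal coefficient of a unitary representation of $\Z\times\R$, so it is bounded and positive definite. It is nonnegative because $\Pi k\ge0$.

\medskip\noindent{\em Identification of the factor}

\medskip\noindent
We claim that $V_y\Phi=\Phi$ for all $\Phi\in L^\infty(\T)$ and $y\in H$.

For $i\ge0$, obtain $\omega^i$ from $\omega$ by resampling the coordinate $-i$ from its conditional law given all the others. Then $\omega^i$ has law $\mu$. Put $Y_i=X_{-i}(\omega^i)-X_{-i}(\omega)$. Being $\G_{-i-1}$-measurable, $\Phi$ is almost everywhere a function of $(X_j)_{j<-i}$ and of $z+X_{-i}+\dots+X_0$. Hence $\Phi(\omega^i,z)=\Phi(\omega,z+Y_i)$ almost everywhere. Put
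$$R(\omega,y)=\int|\Phi(\omega,z+y)-\Phi(\omega,z)|\,\gamma_1(z)\,dz ,$$
a bounded function which is continuous in $y$. Approximating $\Phi$ in $L^1(\gamma_1m)$ by functions of $z$ and of finitely many coordinates, we see that
$$ER(\omega,Y_i)=E\int|\Phi(\omega^i,z)-\Phi(\omega,z)|\,\gamma_1(z)\,dz\to0\qquad(i\to\infty).$$

Let $\lambda$ be the law of $Y_0$ and $\lambda^\omega$ its conditional law given $\omega$. The conditional law of $Y_i$ is $\lambda^{T^{-i}\omega}$. By the ergodic theorem, the Ces\`aro means of these measures converge weakly to $\lambda$, almost surely. Therefore $\int ER(\omega,y)\,\lambda(dy)=0$. The closed subgroup $\{y:V_y\Phi=\Phi\}$ thus has full $\lambda$-measure, and so it contains $H$. This proves the claim.

If $H=\Z$ and $k=\ind_{[0,1)}$, we get $V_1\Pi k=\Pi k$. As $h\to\infty$, the $L^1$ distance from $\gamma_h$ to the convex hull of the integer translates of $k$ tends to zero. By Lemma \ref{l2},
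\begin{equation}\label{crit}
V_1\Pi k=\Pi k\quad\Longrightarrow\quad\Pi k=1\quad\Longrightarrow\quad c\equiv1 .
\end{equation}
This completes (ii).

If $H=\R$, then $\Pi k=\Pi(\gamma_h*k)=k*\Pi\gamma_h\to\int k$. So (\ref{final}) holds with $c_{k,k'}\equiv\int k\int k'$. Take for $k'$ the uniform density on $[-\delta,\delta]$, and for $k$ the indicator of $-I$ enlarged, or shrunk, by $\delta$ at both ends. The two resulting functions $[U^nk,k'](x)$ bound $\mu(S_n\in x+I)$ from above and from below. Letting $\delta\to0$ gives (iii). $\qquad\Box$

\subsection{Proof of Theorem \ref{t4}}

Let $\alpha_1$ be the uniform law on $\{-1,1\}$. Let $\alpha_2$ give mass $3/4$ to $0$ and mass $1/8$ to each of $\pm2$. Put $\alpha_0=(\alpha_1+\alpha_2)/2$. These three laws are centered, have variance $1$, and have first absolute moment at least $1/2$.

Let $b_n$ be the supremum of $\mu(|S_{n-1}|\le2)$ over all processes whose conditional law given the past is always one of the three. By the central limit theorem for martingale arrays \cite{HH}, $b_n\to0$.

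\medskip\noindent{\em The rules}

\medskip\noindent
We shall choose integers $4\le n_1<n_2<\cdots$. Call the index $i$ {\em active} at time $t$ if the sum $Z_i=X_{t-n_i+1}+\dots+X_{t-1}$ satisfies $|Z_i|\le2$. The rule $\mathcal R_r$ draws $X_t$ as follows.
\begin{itemize}
\item If no index $i\le r$ is active, use $\alpha_0$.
\item Otherwise let $i\le r$ be the largest active index. Use $\alpha_1$ if $Z_i$ is even and $\alpha_2$ if $Z_i$ is odd, so that $Z_i+X_t$ is odd.
\end{itemize}
Under $\mathcal R_r$, the last $n_r-1$ values form a finite Markov chain. We claim that there is an integer $j_r$ such that, for every initial state, the law $P$ of $S_{j_r}$ satisfies
\begin{equation}\label{smooth}
\sum_x|P(x)-P(x+1)|\le1/r .
\end{equation}

Each of the three laws charges a positive value, and no index $i\le r$ is active in a state with positive entries. Hence the state $e=(1,\dots,1)$ can be reached from any state in $2n_r$ steps. Condition on the states at the multiples of $n_r$. The blocks of length $n_r$ then become independent. A block leading from $e$ to $e$ may be $(1,1,\dots,1)$ or $(2,1,\dots,1)$. So the sums of such blocks are i.i.d., with a law which charges two consecutive integers. Their number tends to infinity almost surely, and (\ref{smooth}) follows from Theorem A and Scheff\'e's lemma.

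The integer $j_r$ depends only on $n_1,\dots,n_r$. We can therefore choose the $n_i$ inductively so that
$$\eps_r:=\sum_{i>r}b_{n_i}\le\frac1{r\,j_r\,n_r}\qquad(r\ge1).$$

\medskip\noindent{\em The limit process}

\medskip\noindent
Let $\mu^{(r)}$ be a stationary law on $\{-2,\dots,2\}^\Z$ which follows $\mathcal R_r$, and let $\mu$ be a weak limit point of these laws. Under $\mu$, the index $i$ is active with probability at most $b_{n_i}$. So almost surely only finitely many indices are active, and the rule $\mathcal R_\infty$ makes sense.

Write $\mathcal R_r(a)$ for the probability which $\mathcal R_r$ assigns to $X_0=a$, viewed as a function of the past. If $\psi$ is a function of finitely many past coordinates with $|\psi|\le1$, then
$$\Big|\int\psi\,\big(\ind_{\{X_0=a\}}-\mathcal R_r(a)\big)\,d\mu^{(r')}\Big|\le\eps_r\qquad(r'>r).$$
This bound passes to $\mu$. Letting $r\to\infty$ shows that $\mu$ follows $\mathcal R_\infty$. Invariant sets are measurable with respect to the past, modulo $\mu$, so almost every ergodic component of $\mu$ also follows $\mathcal R_\infty$. We replace $\mu$ by such a component. This gives a stationary ergodic martingale difference sequence with conditional variance $1$ which satisfies (\ref{ell}).

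If $S_{n_r}=0$, then $r$ is active at time $n_r$ but, almost surely, is not the largest active index. Hence
$$\mu(S_{n_r}=0)\le\eps_r\le1/n_r .$$

Finally, the probability that some index larger than $r$ is active at one of the times $1,\dots,j_r$ is at most $j_r\eps_r$. Until this happens, the rules $\mathcal R_\infty$ and $\mathcal R_r$ agree. For $k=\ind_{[0,1)}$, Lemma \ref{l2} and (\ref{smooth}) therefore give
$$\|\Pi k-V_1\Pi k\|_{L^1(\nu)}\le E\sum_x|P_{j_r}^\omega(x)-P_{j_r}^\omega(x+1)|\le\frac1r+4j_r\eps_r\le\frac5r .$$
As $r$ is arbitrary, (\ref{crit}) shows that $c\equiv1$. $\qquad\Box$

\begin{thebibliography}{99}\small

\bibitem{AD} J. Aaronson and M. Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps. {\em Stoch. Dyn.} 1 (2001), 193--237.

\bibitem{AZ} S. N. Armstrong and O. Zeitouni. Local asymptotics for controlled martingales. {\em Ann. Appl. Probab.} 26 (2016), 1467--1494.

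\bibitem{Barron} A. R. Barron. Entropy and the central limit theorem. {\em Ann. Probab.} 14 (1986), 336--342.

\bibitem{BCR} N. Berger, M. Cohen and R. Rosenthal. Local limit theorem and equivalence of dynamic and static points of view for certain ballistic random walks in i.i.d.\ environments. {\em Ann. Probab.} 44 (2016), 2889--2979.

\bibitem{Bil} P. Billingsley. The Lindeberg--L\'evy theorem for martingales. {\em Proc. Amer. Math. Soc.} 12 (1961), 788--792.

\bibitem{CL} J.-P. Conze and S. Le Borgne. Limit directions of a vector cocycle, remarks and examples. arXiv:1405.1989.

\bibitem{Rue} T. de la Rue. Vitesse de dispersion pour une classe de martingales. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 465--474.

\bibitem{Der} Y. Derriennic. Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires. {\em Ann. Inst. H. Poincar\'e B} 12 (1976), 111--129.

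\bibitem{DS} D. Dolgopyat and O. Sarig. {\em Local Limit Theorems for Inhomogeneous Markov Chains}. Lecture Notes in Math. 2331, Springer, 2023.

\bibitem{EV} M. El Machkouri and D. Voln\'y. On the central and local limit theorem for martingale difference sequences. {\em Stoch. Dyn.} 4 (2004); arXiv:math/0403008.

\bibitem{FK} E. B. Fabes and C. E. Kenig. Examples of singular parabolic measures and singular transition probability densities. {\em Duke Math. J.} 48 (1981), 845--856.

\bibitem{FR} E. B. Fabes and N. M. Rivi\`ere. Singular integrals with mixed homogeneity. {\em Studia Math.} 27 (1966), 19--38.

\bibitem{Gordin} M. I. Gordin. The central limit theorem for stationary processes. {\em Soviet Math. Dokl.} 10 (1969), 1174--1176.

\bibitem{Gouezel} S. Gou\"ezel. Berry--Esseen theorem and local limit theorem for non uniformly expanding maps. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 997--1024.

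\bibitem{GPZ} O. Gurel-Gurevich, Y. Peres and O. Zeitouni. Localization for controlled random walks and martingales. {\em Electron. Commun. Probab.} 19 (2014); arXiv:1309.4512.

\bibitem{HH} P. Hall and C. C. Heyde. {\em Martingale Limit Theory and its Application}. Academic Press, 1980.

\bibitem{Ibr} I. A. Ibragimov. A central limit theorem for a class of dependent random variables. {\em Theory Probab. Appl.} 8 (1963), 83--89.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik. {\em Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.

\bibitem{Johnson} O. Johnson. Information inequalities and a dependent central limit theorem. {\em Markov Process. Related Fields} 7 (2001); arXiv:0810.0593.

\bibitem{Jones} B. F. Jones, Jr. A class of singular integrals. {\em Amer. J. Math.} 86 (1964), 441--462.

\bibitem{KV} Z. Kosloff and D. Voln\'y. Local limit theorem in deterministic systems. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022), 548--566.

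\bibitem{Krylov} N. V. Krylov. {\em Controlled Diffusion Processes}. Springer, 1980.

\bibitem{LPS} J. R. Lee, Y. Peres and C. K. Smart. A Gaussian upper bound for martingale small-ball probabilities. {\em Ann. Probab.} 44 (2016); arXiv:1405.5980.

\bibitem{ST} P. R. Stinga and J. L. Torrea. H\"older, Sobolev, weak-type and BMO estimates in mixed-norm with weights for parabolic equations. arXiv:1808.01311.

\bibitem{Stone} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. {\em Ann. Math. Statist.} 36 (1965), 546--551.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. {\em Multidimensional Diffusion Processes}. Springer, 1979.

\end{thebibliography}
\end{document}
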